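\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\title{The sharp target dimension in the energy identity for
$\eps$-harmonic and $\alpha$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roberts expressed the energy lost by a sequence of $\eps$-harmonic maps in terms of $\eps$ and the bubbling radii. We show that this loss is zero, and that no necks form, whenever the target is a surface with an arbitrary metric. The dimension is sharp: every closed manifold of dimension at least three has a Euclidean embedding for which null-homotopic local minimisers lose any prescribed amount of energy. The same threshold holds for $\alpha$-harmonic maps. We also compute the energy and the length of each neck in an arbitrary bubble tree of $\eps$-harmonic maps.
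\end{abstract}

\section{Introduction}

Let $(M^2,g)$ and $N\subset\R^l$ be closed and connected. The Dirichlet energy $E[u]=\int_M|\nabla u|^2$ of maps $u:M\to N$ does not satisfy the Palais--Smale condition. Two perturbations which do are
\[
E_\alpha[u]=\int_M\big((1+|\nabla u|^2)^\alpha-1\big),\qquad
E_\eps[u]=\int_M|\nabla u|^2+\eps|\Delta u|^2 ,
\]
due to Sacks and Uhlenbeck \cite{SU} and to Lamm \cite{L1}. Their critical points are the $\alpha$-harmonic and the $\eps$-harmonic maps. The Laplacian is that of an $\R^l$-valued function, so $E_\eps$ depends on the embedding of $N$.

Throughout, $u_k$ is a sequence of $\eps_k$-harmonic maps with $\eps_k\to0$, or of $\alpha_k$-harmonic maps with $\alpha_k\to1$, whose perturbed energies $E_k[u_k]$ are bounded. We pass to subsequences freely and often omit $k$. By \cite{SU,L1}, $u_k$ converges to a harmonic map $u_\infty$ away from finitely many points. About each of these we fix coordinates with $g=e^{2\rho}|dx|^2$ and $\rho(0)=0$. There are finitely many bubbles, that is, non-constant harmonic spheres
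\[
\omega_j=\lim_k u_k(x_{j,k}+r_{j,k}\,\cdot\,),\qquad j=1,\dots,J,
\]
and we list each of them once. We assume $J\geq1$ and write $r_k=\min_jr_{j,k}$. The \emph{energy identity} is the vanishing of the defect
\[
\cD=\lim_kE_k[u_k]-E[u_\infty]-\sum_jE[\omega_j].
\]
The \emph{no-neck property} says that the oscillation of $u_k$ on the annuli between these limits tends to zero.

Li and Wang \cite{LW1} computed $\cD$ for $\alpha$-harmonic maps. The corresponding result for $E_\eps$ is the following.

\begin{theorem}[Roberts \cite{R}]\label{thm:R}
For $\eps_k$-harmonic maps,
\[
\cD=2\sum_j\mu_j\int_{\R^2}|\Delta\omega_j|^2,\qquad
\mu_j=\lim_k\frac{\eps_k}{r_{j,k}^2}\log(1/r_{j,k}).
\]
In particular $\eps_k\leq Cr_k^2/\log(1/r_k)$.
\end{theorem}

This leaves open when the $\mu_j$ can be non-zero. The energy identity is known for round spheres \cite{L1,LZ} and for homogeneous targets \cite{BR}, where in the $\eps$ case the embedding is assumed to be equivariant; see also \cite{LQ}. These proofs use conservation laws coming from isometries of $N$. For general targets the identity is known for special sequences, such as $E_\alpha$-minimisers in a fixed homotopy class \cite{CT} and suitable min-max sequences \cite{L2}. Our main result needs no symmetry when the target is a surface.

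\begin{theorem}\label{thm:main}
Suppose that $\dim N\leq2$, or that $N$ is homogeneous. In both cases the embedding is arbitrary. Then
\[
\eps_k\leq Cr_k^{2+1/J},\qquad\text{respectively}\qquad \alpha_k-1\leq Cr_k^{1/J},
\]
with $C$ independent of $k$. The energy identity and the no-neck property both hold.
\end{theorem}

Thus the logarithm in Theorem \ref{thm:R} improves to a power and every $\mu_j$ is zero. We do not claim that the exponent $1/J$ is optimal.

Li and Wang \cite{LW2} constructed a metric on $T^3\#T^3$ for which the $\alpha$-energy identity fails, and Bayer and Roberts \cite{BR} adapted the example to $E_\eps$. These sequences run through infinitely many homotopy classes, and \cite{BR} points out that they leave the case of a fixed class undecided. We show that no topological assumption on the target or the maps can help.

\begin{theorem}\label{thm:fail}
Let $N$ be any closed manifold with $\dim N\geq3$.
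\begin{enumerate}
\item There is an embedding $N\subset\R^l$ with the following property. For every closed oriented $(M^2,g)$, every $D\in(0,\infty)$ and every sequence $\eps_k\to0$, there are null-homotopic local minimisers $u_k$ of $E_{\eps_k}$, with bounded energy, for which $\cD=D$.
\item For every closed oriented $(M^2,g)$ there are a metric on $N$, a sequence $\alpha_k\to1$ and null-homotopic local minimisers $u_k$ of $E_{\alpha_k}$, with bounded energy, for which $\cD>0$.
\end{enumerate}
If $N=\Sp^2\times\Sp^1$, both conclusions hold for every isometric embedding of every metric $f(s)g_{\Sp^2}+ds^2$ with $f$ non-constant.
\end{theorem}

So the energy identity can fail for stable maps into a three-sphere, and for metrics arbitrarily close to a homogeneous one. By contrast, it holds for $\alpha$-harmonic maps of bounded index when $N$ has positive Ricci curvature \cite{LLW}.

\begin{corollary}
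For either approximation, a closed manifold $N$ satisfies the energy identity for all its Euclidean embeddings and all sequences of bounded energy if and only if $\dim N\leq2$.
\end{corollary}

Finally we describe the necks when they do form. Fix $j$. Consider the sequence $1$ and the sequences $r_i+r_j+|x_i-x_j|$, where $i$ runs over all bubbles at the same point of $M$ as $\omega_j$. Keeping one from each class of comparable sequences gives scales
\begin{equation}\label{eq:scales}
r_j=a_0\ll a_1\ll\dots\ll a_m=1,\qquad m\leq J.
\end{equation}
Each consecutive pair $a\ll b$ defines a \emph{neck} $\cN(R)=B_{b/R}(x_j)\setminus B_{Ra}(x_j)$, with $R$ large. It \emph{encloses} $\omega_i$ if $r_i+|x_i-x_j|=O(a)$. Necks enclosing the same set $I$ of bubbles differ only at their ends, and we count them once. Put
\[
T=\log(b/a),\qquad
\kappa=\eps\sum_{i\in I}r_i^{-2}\int_{\R^2}|\Delta\omega_i|^2,\qquad
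\gamma(t)=\frac1{2\pi}\int_0^{2\pi}u(x_j+e^{t+\mathrm i\theta})\,d\theta .
\]

\begin{theorem}\label{thm:neck}
For $\eps_k$-harmonic maps into any $N$, every neck satisfies
\[
\lim_{R\to\infty}\lim_kE_{\eps_k}[u_k;\cN(R)]=\lim_k2\kappa T,\qquad
\lim_{R\to\infty}\lim_k\textnormal{length}(\gamma|_{\cN(R)})=\lim_kT\sqrt{\kappa/\pi}=:\ell,
\]
and $\sup_{\cN(R)}|u-\gamma|\to0$ in the same double limit. If $0<\ell<\infty$, then $\gamma$ converges after reparametrisation to a geodesic of length $\ell$. If $\ell=\infty$, it converges locally to a geodesic of infinite length. With $\cB_k=\int_M|\Delta u_k|^2$ we have
\[
\cD=\lim_k\eps_k\cB_k\log\cB_k,
\]
and the no-neck property holds if and only if $\eps_k\cB_k(\log\cB_k)^2\to0$.
\end{theorem}

For $J=1$ the length formula is in \cite{R}, as is the criterion $\eps_k\cB_k\log\cB_k\to0$ for $\cD=0$. Convergence of necks to geodesics is also proved by Li and Qi \cite{LQ}. Length formulae for several $\alpha$-harmonic bubbles are indicated in \cite{LW1}.

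The idea behind Theorem \ref{thm:main} is as follows. On a long neck the Pohozaev identity forces $|\gamma'|$ to be of order $\sqrt\kappa$. Following H\'elein \cite{H}, earlier proofs control $\gamma'$ by testing the equation with Killing fields. We use conformal fields instead. The resulting error is not small pointwise, but it is almost an exact form where $u$ is almost holomorphic or almost antiholomorphic. We show that these two regions can be separated by curves with short image, and this makes $|\gamma'|$ much smaller than $\sqrt\kappa$.

\section{Proof of the energy identity}

We treat the two approximations together. In the $\eps$ case put $P=\eps/r^2$ and $F=1$. In the $\alpha$ case put $P=\kappa=\alpha-1$ and $F=(1+|\nabla u|_g^2)^{\alpha-1}$. Every neck has $\kappa\leq CP$, and a neck enclosing the smallest bubble has $\kappa\geq cP$. Let
\[
d(x)=\min_j\big(r_j+\dist(x,x_j)\big).
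\]
For large $R$, $d$ is comparable to $|x-x_j|$ on $\cN(R)$, and to $\min_{i\in I}(r_i+|x-x_i|)$ on $B_{b/R}(x_j)$.

We first recall what the bubbling procedure provides. The estimates follow from the small energy regularity theorems and the fact that no further bubble can be extracted.

\begin{lemma}[{\cite[Corollary 2.10 and Section 3]{L1}, \cite{SU}, \cite[Sections 2 and 3]{LW1}}]\label{lem:known}
We have $P\to0$, $1\leq F\leq C$ and $|\nabla u|\leq C/d$. In the $\eps$ case $|\nabla^iu|\leq Cd^{-i}$ for $1\leq i\leq4$. On each neck $\sup_{\cN(R)}d|\nabla u|=o(1)$. On each component of the complement of the necks, $u_k$ converges after rescaling to $u_\infty$, to a bubble or to a constant. The convergence is in $C^1$, and is smooth in the $\eps$ case.
\end{lemma}

Here and below, $o(1)$ tends to zero as $k\to\infty$ and then $R\to\infty$.

In any conformal coordinates we write $\Delta u=A(u)(\nabla u,\nabla u)+\tau$, where $A$ is the second fundamental form and $\tau$ is the tension for the flat metric. The Euler--Lagrange equations give, in the coordinates $x$,
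\begin{equation}\label{eq:tau}
|\tau|\leq C\eps d^{-4},\qquad\text{respectively}\qquad|\tau|\leq CP(|\nabla^2u|+|\nabla u|).
\end{equation}
Using the interior $W^{2,4}$ estimate in the second case, we obtain in both cases, for a small fixed $c$,
\begin{equation}\label{eq:tau4}
\|\tau\|_{L^4(B_{cd(x)}(x))}\leq CPd(x)^{-3/2}.
\end{equation}

As in \cite{L2,R} we use the stress-energy tensors
\begin{align*}
S&=du\otimes du-\tfrac12|\nabla u|_g^2g+\eps\Big[\big(\tfrac12|\Delta_gu|^2+\langle\nabla u,\nabla\Delta_gu\rangle_g\big)g-du\otimes d\Delta_gu-d\Delta_gu\otimes du\Big],\\
S&=F\,du\otimes du-\tfrac1{2\alpha}\big((1+|\nabla u|_g^2)^\alpha-1\big)g,
\end{align*}
which are divergence free. In coordinates this reads $\partial_iS_{ij}=q\,\partial_j\rho$, where $q=S_{11}+S_{22}$ is given by
\begin{equation}\label{eq:q}
q=\eps e^{2\rho}|\Delta_gu|^2,\qquad\text{respectively}\qquad
q=Pe^{2\rho}\int_0^{|\nabla u|_g^2}y(1+y)^{\alpha-2}\,dy .
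\end{equation}
Let $\Psi=S_{11}-S_{22}-2\mathrm iS_{12}$, and let $\phi=|u_1|^2-|u_2|^2-2\mathrm i\langle u_1,u_2\rangle$ be the Hopf differential, where $u_1,u_2$ are the partial derivatives. Then
\begin{equation}\label{eq:hopf}
\partial_{\bar z}\Psi=-\partial_zq+2q\,\partial_z\rho,\qquad |q|+|\Psi-F\phi|\leq CPd^{-2}.
\end{equation}

On a neck we use the coordinates $x=x_j+e^{t+\mathrm i\theta}$ and the weight
\[
\zeta(t)=ae^{-t}+e^t/b .
\]
In the next lemma derivatives are taken in $(t,\theta)$.

\begin{lemma}\label{lem:neck}
For $R$ and $k$ large, on $\cN(R)$ we have
\begin{gather}
c\kappa\leq\int_0^{2\pi}F(|u_t|^2-|u_\theta|^2)\,d\theta\leq C\kappa,\label{eq:poh}\\
|u-\gamma|+|\nabla(u-\gamma)|\leq C\min\{\zeta+\kappa,\ \zeta^{2/3}+\kappa^{3/2}\},\qquad
|\nabla u|\leq C(\zeta+\sqrt\kappa).\label{eq:decay}
\end{gather}
In the $\eps$ case the integral in \eqref{eq:poh} equals $2\kappa(1+o(1))$.
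\end{lemma}

\begin{proof}
Centre the coordinates at $x_j$. The divergence theorem gives
\[
\int_0^{2\pi}S(\partial_t,\partial_t)\,d\theta=\int_{B_{e^t}}(1+x\cdot\nabla\rho)\,q\,dx=(1+o(1))\int_{B_{e^t}}q\,dx .
\]
Also $S(\partial_t,\partial_t)=\frac12F(|u_t|^2-|u_\theta|^2)+o(1)\kappa$. Indeed, the error is $O(\eps e^{-2t})=O(\kappa\zeta^2)$ in the $\eps$ case and $O(\kappa|\nabla u|^2)$ in the $\alpha$ case.

In the $\alpha$ case, \eqref{eq:q} gives $\kappa(\frac12|\nabla_xu|^2-C)\leq q\leq C\kappa|\nabla_xu|^2$. The disc has small area and contains a bubble, so \eqref{eq:poh} follows.

In the $\eps$ case let $r_I=\min_{i\in I}r_i$. Since $q\leq C\eps d^{-4}$, the set $\{d\geq Kr_I\}$ contributes at most $C\kappa/K^2$ to $\int q$. The rest of the disc lies near those enclosed bubbles whose radius is comparable to $r_I$. These are far apart on the scale $r_I$ and carry no further bubbles, so the rescaled maps converge smoothly there. The other bubbles contribute $o(1)\kappa$ to $\kappa$. Letting $K\to\infty$ gives $\int_{B_{e^t}}q=\kappa(1+o(1))$.

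We turn to \eqref{eq:decay}. Let $y=u-\gamma$, and extend $A$ smoothly to $\R^l$. For each integer $i$ with $Q_i=[i,i+1]\times\Sp^1\subset\cN(R)$ put
\[
n_i=\sup_{Q_i}(|y|+|\nabla y|),\qquad m_i=\sup_{Q_{i-1}\cup Q_i\cup Q_{i+1}}|\nabla u|,\qquad\tau_i=\|\tau\|_{L^4(Q_i)} .
\]
By \eqref{eq:tau} and the interior $W^{2,4}$ estimate, $\tau_i\leq C\kappa(\zeta(i)^2+m_i)\leq C\kappa$. The function $\Delta y$ is obtained from $A(u)(\nabla u,\nabla u)-A(\gamma)(\gamma',\gamma')+\tau$ by subtracting its mean on each circle. Hence $\|\Delta y\|_{L^4(Q_i)}\leq C(m_in_i+\tau_i)$.

On functions with zero mean on each circle, the Laplacian of $\R\times\Sp^1$ has Green's function $\frac1{2\pi}\log|1-e^{-|t|+\mathrm i\theta}|$. This function and its gradient are locally in $L^{4/3}$ and are $O(e^{-|t|})$ at infinity. Cutting $y$ off on the first and last $Q_i$, we find
\begin{equation}\label{eq:green}
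n_i\leq C_R\,\zeta(i)+C\sum_he^{-|i-h|}(m_hn_h+\tau_h),
\end{equation}
with $C$ independent of $R$. Fix $R$ so large that all $m_h$ are small. Since $\zeta(h)\leq e^{|i-h|}\zeta(i)$, we may divide by $\zeta(i)^{2/3}+\kappa$, take the maximum over $i$ and absorb the terms $m_hn_h$. This gives $n_i\leq C(\zeta(i)^{2/3}+\kappa)$.

By \eqref{eq:poh}, $|\gamma'|^2\leq C(\kappa+n_i^2)$ on $Q_i$, so $m_i\leq C(\zeta(i)^{2/3}+\sqrt\kappa)$. Therefore $\tau_i\leq C(\zeta(i)^{2/3}+\kappa^{3/2})$, and the same absorption gives $n_i\leq C(\zeta(i)^{2/3}+\kappa^{3/2})$. Finally $m_hn_h\leq C(\zeta(h)^{4/3}+\kappa)$ and
\[
\sum_he^{-|i-h|}\zeta(h)^{4/3}\leq\zeta(i)\sum_h\zeta(h)^{1/3}\leq C\zeta(i).
\]
So \eqref{eq:green} gives $n_i\leq C(\zeta(i)+\kappa)$, and the bound on $|\nabla u|$ follows from \eqref{eq:poh} as before.
\end{proof}

The next lemma is the main step. It concerns arbitrary smooth maps. Its proof uses a regularised form of the Bochner formula for the holomorphic energy density \cite{SY}. The splitting of almost harmonic maps into holomorphic and antiholomorphic parts was exploited for the round sphere by Topping \cite{T}.

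\begin{lemma}\label{lem:flux}
Let $N$ be homogeneous, or diffeomorphic to $\Sp^2$ or $\R P^2$. Let $P,\Lambda>0$. Suppose that $u:\overline B_2\to N$ and $\eta:\overline B_2\to(0,\infty)$ are smooth and satisfy
\begin{gather*}
\int_{B_2}|\nabla u|^2+\eta^{-2}|\tau|^2+(\Delta\log\eta)^-\leq\Lambda,\\
|\nabla u|^2\leq\Lambda P\quad\text{and}\quad\Lambda^{-1}P\leq\eta^2\leq\Lambda P\quad\text{on }B_2\setminus B_1 .
\end{gather*}
Then
\[
\Big|\int_{\partial B_1}\partial_ru\Big|\leq C(N,\Lambda)\,Q,\qquad\text{where }Q=\int_{B_2}|\tau|+|\phi|+\eta^2 .
\]
\end{lemma}

\begin{proof}
Note that $P\leq CQ$. If $N$ is a projective plane, we lift $u$ to the sphere. For a conformal vector field $X$ on the target,
\begin{equation}\label{eq:test}
\int_{\partial B_1}\langle\partial_ru,X(u)\rangle=\int_{B_1}\langle\tau,X(u)\rangle+\frac1{\dim N}\int_{B_1}(\Div X)(u)|\nabla u|^2 .
\end{equation}
Finitely many such fields span every tangent space. We take Killing fields in the homogeneous case, and the M\"obius fields given by uniformisation otherwise. Let $p=u(1,0)$. On $\partial B_1$ we have $|X(u)-X(p)|+|\partial_ru|\leq C\sqrt P$, and $\partial_ru$ lies within $CP$ of $T_pN$. It therefore suffices to bound the last integral in \eqref{eq:test} by $CQ$. For Killing fields it vanishes, so from now on the target is an oriented surface.

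\emph{Step 1: a Bochner inequality.} Regard $u^*TN$ as a Hermitian line bundle with real inner product $\langle\cdot,\cdot\rangle$. Put $\sigma_\pm=u_1\mp\mathrm iu_2$. Then
\begin{equation}\label{eq:sigma}
|\sigma_\pm|^2=|\nabla u|^2\pm2\Jac u,\qquad|\sigma_+||\sigma_-|=|\phi|,\qquad(\nabla_1\pm\mathrm i\nabla_2)\sigma_\pm=\tau .
\end{equation}
Let $w_\pm=\frac12\log(|\sigma_\pm|^2+\eta^2)$. We claim that there are vector fields $V_\pm$ with $|V_\pm|\leq|\tau|/\eta$ and
\begin{equation}\label{eq:bochner}
h_\pm:=\Div(\nabla w_\pm-V_\pm)\geq-C|\nabla u|^2-(\Delta\log\eta)^--\eta^{-2}|\tau|^2 .
\end{equation}
Reversing the orientation of $N$ exchanges the two signs, so we consider $w_+$. Give the trivial line bundle the unitary connection
\[
\nabla_1=\partial_1-\mathrm i\,\partial_2\log\eta,\qquad\nabla_2=\partial_2+\mathrm i\,\partial_1\log\eta .
\]
For it $(\nabla_1+\mathrm i\nabla_2)\eta=0$ and $[\nabla_1,\nabla_2]=\mathrm i\Delta\log\eta$. So the nowhere vanishing section $Z=(\sigma_+,\eta)$ of $u^*TN\oplus\mathbb C$ satisfies $(\nabla_1+\mathrm i\nabla_2)Z=\tau$. Put $\nu=Z/|Z|$ and $V_+=(\langle\nu,\tau\rangle,-\langle\nu,\mathrm i\tau\rangle)/|Z|$. As $w_+=\log|Z|$, we get
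\[
\nabla w_+-V_+=\big(-\langle\nu,\mathrm i\nabla_2\nu\rangle,\ \langle\nu,\mathrm i\nabla_1\nu\rangle\big),\qquad
h_+=2\langle\mathrm i\nabla_1\nu,\nabla_2\nu\rangle-\langle\nu,\mathrm i[\nabla_1,\nabla_2]\nu\rangle .
\]
The curvature term is at least $-C|\nabla u|^2-(\Delta\log\eta)^-$. Let $\Pi$ be the projection orthogonal to $\mathbb C\nu$. The components of $\nabla_1\nu$ and $\nabla_2\nu$ in $\mathbb C\nu$ are real multiples of $\mathrm i\nu$, so they do not contribute to the first term. Thus
\[
|Z|^2\langle\mathrm i\nabla_1\nu,\nabla_2\nu\rangle
=\langle\mathrm i\Pi\nabla_1Z,\Pi\nabla_2Z\rangle
=|\Pi\nabla_2Z|^2+\langle\mathrm i\Pi\tau,\Pi\nabla_2Z\rangle\geq-\tfrac14|\tau|^2 ,
\]
which proves \eqref{eq:bochner}.

\emph{Step 2: a short separating curve.} Take $\psi\in C_c^\infty(B_2,[0,1])$ equal to $1$ on $B_1$. Since $w_\pm-\frac12\log P$ is bounded on $B_2\setminus B_1$,
\[
\int\psi h_\pm=\int(w_\pm-\tfrac12\log P)\Delta\psi+\int V_\pm\cdot\nabla\psi\leq C .
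\]
With \eqref{eq:bochner} this gives $\int\psi|h_\pm|\leq C$. Put $v=w_+-w_-$ and $V=V_+-V_-$. Let $\beta(v)=\max\{-1,\min\{v,1\}\}$ and let $\tilde\beta$ be a primitive of $\beta$. Testing $h_+-h_-$ with $\psi\beta(v)$ gives
\[
\int_{\{|v|<1\}}\psi|\nabla v|^2=\int\Big(\psi\beta(v)(h_--h_+)+\tilde\beta(v)\Delta\psi+\beta(v)V\cdot\nabla\psi\Big)+\int_{\{|v|<1\}}\psi V\cdot\nabla v .
\]
Here $v$ is bounded on $B_2\setminus B_1$ and $V$ is bounded in $L^2$. Absorbing the last term, we obtain
\begin{equation}\label{eq:level}
\int_{B_1\cap\{|v|<1\}}|\nabla v|^2\leq C .
\end{equation}
Where $v>-1$ we have $|\sigma_-|\leq C(|\sigma_+|+\eta)$. Multiplying by $|\sigma_-|$ and using \eqref{eq:sigma}, and arguing symmetrically for $\sigma_+$, gives
\begin{equation}\label{eq:small}
|\sigma_\mp|^2\leq C(|\phi|+\eta^2)\qquad\text{where }\pm v>-1 .
\end{equation}
In particular $\int_{\{|v|<1\}}|\nabla u|^2\leq CQ$. By \eqref{eq:level} and the coarea formula,
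\[
\int_{-1}^1\Big(\int_{B_1\cap\{v=c\}}|\nabla u|\Big)dc=\int_{B_1\cap\{|v|<1\}}|\nabla u||\nabla v|\leq C\sqrt Q .
\]
Choose a regular value $c\in(-1,1)$ of both $v$ and $v|_{\partial B_1}$ for which the inner integral is at most $C\sqrt Q$. The sets $\Omega_\pm=B_1\cap\{\pm(v-c)>0\}$ are then bounded by finitely many closed curves in $\{v=c\}\cup\partial B_1$. The images of these curves under $u$ have total length at most $C\sqrt Q$.

\emph{Step 3: Stokes' theorem.} On $\Omega_\pm$ write $|\nabla u|^2=\pm2\Jac u+|\sigma_\mp|^2$. By \eqref{eq:small} the second term contributes at most $CQ$ to \eqref{eq:test}. With $\vartheta=\mathrm{vol}_N(X,\cdot)$,
\[
\int_{\Omega_\pm}(\Div X)(u)\Jac u=\int_{\partial\Omega_\pm}u^*\vartheta .
\]
The integral of a fixed smooth one-form over a closed curve is at most a constant times the square of its length. To see this, extend the form to an ambient Euclidean space and subtract its value at one point of the curve. Hence the right side is $O(Q)$.
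\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Harmonic spheres are weakly conformal. So if $\dim N\leq2$, a bubble lifts to a non-constant holomorphic or antiholomorphic map into the universal cover of $N$, which must be a sphere. Thus Lemma \ref{lem:flux} applies in all cases.

Centre the coordinates at the smallest bubble and consider its scales \eqref{eq:scales}. We claim that
\begin{equation}\label{eq:claim}
a_i/a_{i+1}\geq cP\qquad\text{for all }0\leq i<m .
\end{equation}
Otherwise, along a subsequence, there is a first pair $a\ll b$ with $a/(bP)\to0$. Then $a\leq CrP^{1-J}$, and $\kappa$ is comparable to $P$ on this neck. Put
\[
K=\min\{P^{-1/2},\sqrt{Pb/a}\}\to\infty,\qquad\varrho=Ka/\sqrt P,\qquad\varrho'=\varrho/\sqrt P .
\]
Then $\varrho'\leq b/K$, $\varrho'/r\leq CP^{-J-1}$ and $\zeta(\log\varrho)\leq2\sqrt P/K$. Lemma \ref{lem:neck} gives
\begin{equation}\label{eq:lower}
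|\gamma'(\log\varrho)|\geq c\sqrt P,\qquad|\nabla_xu|\leq C\sqrt P/\varrho\quad\text{on }B_{2\varrho}\setminus B_\varrho .
\end{equation}

We now check the remaining hypotheses of Lemma \ref{lem:flux}, with
\[
\eta^2=P\sum_{i\in I}\frac1{r_i^2+|x-x_i|^2}.
\]
This is comparable to $Pd^{-2}$ on $B_{\varrho'}$. Since $(y_i)\mapsto\log\sum e^{y_i}$ is convex with partial derivatives in $[0,1]$, we have $\Delta\log\eta\geq-\frac12\sum_i\Delta\log(r_i^2+|x-x_i|^2)$. So $\int(\Delta\log\eta)^-\leq2\pi J$. Next, $\int_{B_{\varrho'}}d^{-2}\leq C\log(1/P)$. Covering $B_{2\varrho}$ by the balls in \eqref{eq:tau4} therefore gives $\int_{B_{2\varrho}}d^2|\tau|^2\leq CP^2\log(1/P)$. Hence
\[
\int_{B_{2\varrho}}\eta^{-2}|\tau|^2+|\tau|+\eta^2\leq CP\log(1/P).
\]

To estimate $\phi$ we compare $\Psi$ with a holomorphic function, in the spirit of \cite{WWZ}. Let $\Psi_1$ be the solution of the equation in \eqref{eq:hopf} given by the Beurling transform of $-q1_{B_{\varrho'}}$ plus the Cauchy transform of $2q\,\partial_z\rho\,1_{B_{\varrho'}}$. By the H\"older and Calder\'on--Zygmund inequalities,
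\[
\int_{B_{\varrho'}}|\Psi_1|\leq C_p(\varrho')^{2-2/p}\|q\|_{L^p(B_{\varrho'})}\leq C_pP(\varrho'/r)^{2-2/p}\leq CP^{3/4}
\]
for a fixed $p>1$ close enough to $1$. The function $\Psi-\Psi_1$ is holomorphic and bounded in $L^1(B_{\varrho'})$. Its $L^1$ norm on $B_{2\varrho}$ is therefore at most $C(\varrho/\varrho')^2=CP$. Since $F\geq1$, \eqref{eq:hopf} now gives $\int_{B_{2\varrho}}|\phi|\leq CP^{3/4}$.

Lemma \ref{lem:flux}, applied to $u(\varrho\,\cdot)$ and $\varrho\eta(\varrho\,\cdot)$, yields $|\gamma'(\log\varrho)|\leq CP^{3/4}$. This contradicts \eqref{eq:lower} and proves \eqref{eq:claim}.

Multiplying the inequalities \eqref{eq:claim} gives $r\geq cP^J$, which is the stated bound. Every neck then has $T\sqrt\kappa\leq Cr^{1/(2J)}\log(1/r)\to0$. By \eqref{eq:decay}, the Dirichlet energy and the oscillation of $u$ on $\cN(R)$ are $o(1)$. Finally $E_k[u_k]-E[u_k]\to0$, because $\eps\int|\Delta u|^2\leq CP$ in the $\eps$ case and $1\leq F\leq(C/r)^{2P}\to1$ in the $\alpha$ case.
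\end{proof}

\section{Proof of the neck result}

\begin{proof}[Proof of Theorem \ref{thm:neck}]
By Lemma \ref{lem:neck}, on $\cN(R)$ we have $|u-\gamma|=o(1)$ and
\[
\int_0^{2\pi}|\nabla u|^2d\theta=2\kappa(1+o(1))+O(\zeta^2),\qquad
|\gamma'|=\sqrt{\kappa/\pi}\,(1+o(1))+O(\zeta).
\]
The variable $t$ ranges over an interval of length $T-2\log R$, on which $\int\zeta\,dt\leq2/R$. Also $\eps\cB\leq CP\to0$. Integrating shows that $\kappa T$ is bounded and gives the formulae for energy and length.

Suppose $\ell>0$, so that $T\geq c\kappa^{-1/2}$. The part of $\gamma$ over $\cN(R)\setminus\cN(1/\kappa)$ has length at most $C/R+C\sqrt\kappa\log(1/\kappa)=o(1)$. On $\cN(1/\kappa)$ we have $\zeta\leq2\kappa$ and $|\tau|\leq C\kappa\zeta^2$. Averaging the equation over circles and using \eqref{eq:decay} gives
\[
|\gamma'|=\sqrt{\kappa/\pi}\,(1+o(1)),\qquad|\gamma''-A(\gamma)(\gamma',\gamma')|\leq C\kappa^{3/2}.
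\]
Use the parameter $\sqrt{\kappa/\pi}\,(t-t_k)$, with any base points $t_k$ in this range. A subsequence of the curves converges in $C^1$ on bounded intervals to a unit speed curve $\Gamma$ in $N$ with $\Gamma''=A(\Gamma)(\Gamma',\Gamma')$. This is a geodesic of length $\ell$.

The numbers $T$ of the necks enclosing $\omega_j$ sum to $\log(1/r_j)+O(1)$. Adding the neck energies therefore recovers the formula of Theorem \ref{thm:R}. Only bubbles with $r_j$ comparable to $r$ contribute to it, since $P\log(1/r)$ is bounded. As in the proof of Lemma \ref{lem:neck}, $\cB=(1+o(1))\sum_jr_j^{-2}\int|\Delta\omega_j|^2$. So $\log\cB=2\log(1/r)+O(1)$ and $\cD=\lim\eps\cB\log\cB$.

Every neck has $T\sqrt\kappa\leq C\sqrt{\eps\cB}\log\cB$. The longest neck enclosing the smallest bubble has $T\sqrt\kappa\geq c\sqrt{\eps\cB}\log\cB$. This proves the last assertion.
\end{proof}

\section{Proof of the failure in higher dimensions}

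As in \cite{DK,LW1,LW2}, we join two spheres by a long geodesic. In those papers the geodesic is held in place by the homotopy class. Here it is held by an energy barrier.

Let $f>0$ be smooth, non-constant and $\lambda$-periodic, with minimum $f_0=f(0)$. Let $Y\subset\R^l$ be a closed submanifold with a Riemannian covering
\[
\iota:\big(\Sp^2\times\R,\ f(s)g_{\Sp^2}+ds^2\big)\to Y .
\]
Let $M$ be oriented. We consider maps $u=\iota(\xi,s)$ with $\xi:M\to\Sp^2$ of degree zero and $s:M\to\R$. They are null-homotopic, and
\begin{equation}\label{eq:split}
E[u]=f_0\int|\nabla\xi|^2+W+\int|\nabla s|^2,\qquad W=\int(f(s)-f_0)|\nabla\xi|^2 .
\end{equation}
Fix a compact interval $I_0\subset(0,\lambda)$ on which $f>f_0$. For a large multiple $L$ of $\lambda$ put $I_1=I_0+L-\lambda$, and define
\[
G(c)=\int_{\{s<c\}}\xi^*\mathrm{vol}_{\Sp^2},\qquad\Phi_i=\frac1{|I_i|}\int_{I_i}G(c)\,dc\quad(i=0,1).
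\]
Let $\mathcal C_L$ be the class of such pairs $(\xi,s)$, in $W^{2,2}$ or $W^{1,2\alpha}$ respectively, with $\Phi_0,\Phi_1\geq2\pi$. Since $G$ vanishes outside the range of $s$, every element of $\mathcal C_L$ has
\begin{equation}\label{eq:range}
\min s\leq\lambda,\qquad\max s\geq L-\lambda .
\end{equation}
Each $\Phi_i$ has the form $\int\chi(s)\xi^*\mathrm{vol}$ with $\chi$ Lipschitz. It is therefore continuous under weak convergence in $W^{1,p}$ for $p>2$. By \eqref{eq:range} and the direct method, $E_\eps$ and $E_\alpha$ attain their minima on $\mathcal C_L$. A minimiser with $\Phi_0,\Phi_1>2\pi$ is a local minimiser among all maps into $Y$, and is smooth by \cite{L1,SU}.

\begin{lemma}\label{lem:barrier}
If $(\xi,s)\in\mathcal C_L$ and $E[u]\leq\Lambda$, then with $C=C(f,\Lambda)$,
\[
\dist(\Phi_i,4\pi\mathbb Z)\leq CW,\qquad\int|\nabla\xi|^2\geq16\pi-CL^{-2}.
\]
\end{lemma}

\begin{proof}
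By approximation we may argue with smooth maps. For a regular value $c$ of $s$ put $H(c)=\int_{\{s=c\}}|\nabla\xi|$. Filling in the boundary curves of $\xi|_{\{s<c\}}$ by the isoperimetric inequality gives $\dist(G(c),4\pi\mathbb Z)\leq CH(c)^2$.

We have $\int_{\{s\in I_i\}}|\nabla\xi|^2\leq CW$. Hence $\osc_{I_i}G\leq CW$, and the coarea formula gives $\int_{I_i}H\leq C\sqrt W$. The first estimate follows.

Similarly $\int_\R H\leq C$, so there is $c\in(\lambda,L-\lambda)$ with $|G(c)-4\pi n|\leq CL^{-2}$ for some integer $n$. The function $G$ vanishes near $\pm\infty$ and takes a value at least $2\pi$ on each side of $c$. Whether or not $n=0$, its total variation is at least $8\pi-CL^{-2}$. This variation is at most $\int|\Jac\xi|\leq\frac12\int|\nabla\xi|^2$.
\end{proof}

We use the following competitors. Fix disjoint conformal discs centred at $p_0,p_1\in M$, and fix $\delta>0$. Let $\xi$ be constant outside $B_\varrho(p_0)\cup B_\varrho(p_1)$. On these two balls let it be a rescaling of a fixed smooth map of degree $1$, respectively $-1$, with energy at most $8\pi+\delta$. Let $s$ equal $0$ on $B_\varrho(p_0)$, $L$ on $B_\varrho(p_1)$ and $L/2$ outside the fixed discs. In between let $s$ be affine in $\log|x|$, with the corners smoothed over unit intervals of $\log|x|$. Then $\Phi_0=\Phi_1=4\pi$. As $\varrho\to0$ with $L\leq\log(1/\varrho)$,
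\begin{equation}\label{eq:comp}
E[u]\leq f_0(16\pi+2\delta)+(1+o(1))\frac{\pi L^2}{\log(1/\varrho)},\qquad
\sup|\nabla u|^2+\int|\Delta u|^2\leq\frac{C_\delta}{\varrho^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Steps 1 and 2 treat the target $Y$, and so prove the assertion about $\Sp^2\times\Sp^1$. Steps 3 and 4 move the examples into $N$.

\emph{Step 1: the $\eps$ case.} Choose $L=L_k\in\lambda\mathbb N$ with $2\pi L^2/\log(1/\eps)\to D$, and let $u_k$ minimise $E_\eps$ on $\mathcal C_L$. Taking $\varrho=\sqrt\eps\log(1/\eps)$ in \eqref{eq:comp} and then letting $\delta\to0$ gives
\begin{equation}\label{eq:upper}
\limsup_kE_\eps[u_k]\leq16\pi f_0+D .
\end{equation}

The lower bound is a logarithmic inequality of Brezis--Gallou\"et type \cite{BG}. By interpolation, $\|\nabla u\|_{L^4}^2\leq C\|\nabla u\|_{L^2}\|\nabla u\|_{W^{1,2}}\leq C\eps^{-1/2}$. By Morrey's inequality, $s$ has bounded oscillation on balls of radius $\sqrt\eps$. Let $\nu$ be the difference of the normalised area measures of two such balls, centred at a maximum and at a minimum of $s$. The Green's function of $M$ is $\mathcal G(x,y)=-\frac1{2\pi}\log\dist(x,y)+O(1)$. So \eqref{eq:range} gives
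\[
(L-C)^2\leq\Big(\int s\,d\nu\Big)^2\leq\iint\mathcal G\,d\nu\,d\nu\int|\nabla s|^2\leq\Big(\frac{\log(1/\eps)}{2\pi}+C\Big)\int|\nabla s|^2 .
\]
Combining this with \eqref{eq:split}, \eqref{eq:upper} and Lemma \ref{lem:barrier} yields
\begin{equation}\label{eq:limits}
E_\eps[u_k]\to16\pi f_0+D,\qquad\int|\nabla\xi|^2\to16\pi,\qquad W\to0,\qquad\int|\nabla s|^2\to D .
\end{equation}
By Lemma \ref{lem:barrier}, $\Phi_i\neq2\pi$ for large $k$. So $u_k$ is a local minimiser.

We now identify the limit of any convergent subsequence. Bubbles must form, since $\osc s\to\infty$. By Lemma \ref{lem:known}, $s$ has bounded oscillation on each component of the complement of the necks, and on each circle in a neck. These components and the necks form a tree. Consider the path in this tree from a minimum of $s$ to a maximum, and let $T^*$ be the sum of the numbers $T$ along it. There are two bubbles such that each neck on the path encloses one of them. Hence $T^*\leq2\log(1/r)+C\leq\log(1/\eps)+C$. Applying Cauchy--Schwarz to the circular means of $s$ gives
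\[
(L-C_R)^2\leq\frac{T^*}{2\pi}\sum_{\cN}\int_{\cN(R)}|\nabla s|^2 .
\]
Comparing with \eqref{eq:limits}, we draw two conclusions. First, the necks carry all the energy of $s$ in the limit, so $s$ is constant on $u_\infty$ and on every bubble. Second, $T^*/\log(1/\eps)\to1$. The necks enclosing any one bubble have total $T$ at most $\frac12\log(1/\eps)+C$, so there are two bubbles neither of which forms on the other.

On each bubble $\xi$ is a non-constant harmonic map into $\Sp^2$, and so has energy at least $8\pi$. By \eqref{eq:limits} there are exactly two bubbles, $u_\infty$ is constant, and each bubble lies in $\{f=f_0\}$ and has energy $8\pi f_0$. Thus $\cD=D$.

\emph{Step 2: the $\alpha$ case.} Fix a small $\delta>0$. Define $\varrho$ by $2(\alpha-1)\log(1/\varrho)=\delta$, and choose $L\in\lambda\mathbb N$ with $\pi L^2/\log(1/\varrho)\to\delta$. The competitor in \eqref{eq:comp} has $F\leq e^\delta+o(1)$. So for large $k$ a minimiser $u_k$ on $\mathcal C_L$ satisfies $E[u_k]\leq E_\alpha[u_k]\leq16\pi f_0+C\delta$, with $C$ independent of $\delta$. By \eqref{eq:split} and Lemma \ref{lem:barrier},
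\begin{equation}\label{eq:delta}
W+\int|\nabla s|^2\leq C\delta .
\end{equation}
If $\delta$ is small, then $\Phi_i\neq2\pi$ and $u_k$ is a local minimiser. Bubbles form as before, and \eqref{eq:decay} and \eqref{eq:range} give
\[
c\delta(\alpha-1)^{-1/2}\leq\osc s\leq C+C\sqrt{\alpha-1}\,\log(1/r).
\]
Therefore $\lim r^{-2(\alpha-1)}>1$. The smallest bubble contributes its Dirichlet energy multiplied by this factor to $\lim E_\alpha[u_k]$. Hence $\cD>0$.

\emph{Step 3: confining the images.} We now take
\[
\iota(\xi,s)=(\xi\otimes\xi,\ \sin s\;\xi\otimes\xi,\ \cos s\;\xi)\in\R^{21},\qquad f(s)=3+\sin^2s .
\]
The deck group is generated by $(\xi,s)\mapsto(-\xi,\pm\pi-s)$, so $Y$ is the orientable manifold $\R P^3\#\R P^3$. The set $\Sigma=\iota(\Sp^2\times\pi\mathbb Z)$ is an embedded sphere, which separates $\{\sin s>0\}$ from $\{\sin s<0\}$. Each $\Gamma_\xi=\iota(\{\xi\}\times\R)$ is an embedded circle crossing $\Sigma$ transversally in two points. Two such circles are equal or disjoint.

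Rotations of $\xi$ are induced by linear isometries of $\R^{21}$. If $\Omega$ is the antisymmetric matrix generating one of them, we have the conservation laws (see \cite{BR,LZ})
\[
\Div_g\big(\langle\nabla u,\Omega u\rangle-\eps\langle\nabla\Delta_gu,\Omega u\rangle+\eps\langle\Delta_gu,\Omega\nabla u\rangle\big)=0,\qquad
\Div_g\big(F\langle\nabla u,\Omega u\rangle\big)=0
\]
in the two cases. Integrating over the disc bounded by a circle in a neck gives
\[
\int_0^{2\pi}Ff(s)\,\xi\times\xi_t\,d\theta=O(\zeta^2).
\]
By \eqref{eq:decay}, both $|\xi_\theta|$ and the oscillation of $\xi\times\xi_t$ on the circle are at most $C(\zeta^{2/3}+\kappa^{3/2})$. Since $Ff\geq3$, the same bound holds for $|\xi_t|$. Moreover $\kappa T$ is bounded: this follows from Theorem \ref{thm:neck} in the $\eps$ case, and from $F\leq C$ on the smallest bubble in the $\alpha$ case. We conclude that
\begin{equation}\label{eq:xi}
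\osc_{\cN(R)}\xi\leq CR^{-2/3}+C\kappa^{3/2}T=o(1).
\end{equation}

In the $\eps$ case the two bubbles lie in $\Sigma$ and form on disjoint discs, and all other limits are constant. By \eqref{eq:xi}, $\xi$ is asymptotically constant outside these discs. This holds along every convergent subsequence. So, after rotating each $u_k$, the images eventually lie in any given neighbourhood of $\Sigma\cup\Gamma_{(0,0,1)}$. This set does not depend on $M$, $D$ or $(\eps_k)$.

In the $\alpha$ case we claim that every non-constant limit lies in $\Sigma$ if $\delta$ is small. Otherwise \eqref{eq:delta} provides non-constant harmonic maps $\iota(\xi,s)$ from $M$ or $\Sp^2$, not lying in $\Sigma$, with bounded energy and $W+\int|\nabla s|^2\to0$. Their energies are bounded away from zero \cite{SU}. By Parker's theorem \cite{P}, a subsequence converges to a bubble tree with no energy loss and no necks. The function $\sin s$ is constant on each component of this tree and zero on a non-constant one. So $\sin s\to0$ uniformly, and eventually $|s-\pi n|<\pi/2$ for some integer $n$. Testing the equation $\Delta s=\sin s\cos s\,|\nabla\xi|^2$ with $s-\pi n$ gives $s\equiv\pi n$, a contradiction. With the claim and \eqref{eq:xi}, the images of $u_k$ eventually lie in any given neighbourhood of the union of $\Sigma$ and finitely many circles $\Gamma_\xi$.

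\emph{Step 4: passing to $N$.} Let $Z\subset Y$ be the union of $\Sigma$ and the circles found in Step 3. A small neighbourhood $U$ of $Z$ is $\Sp^2\times(-1,1)$ with finitely many orientable one-handles attached, each having both ends on the same side. So $U$ is diffeomorphic to an open subset of $\R^3$. With $n=\dim N$, we may therefore identify $U\times\R^{n-3}$ with an open subset of a coordinate ball in $N$.

Let $e_1:U\times\R^{n-3}\to\R^{21}\times\R^{n-3}$ be the inclusion, and let $e_0$ be any Euclidean embedding of $N$. Choose $\chi_0,\chi_1\in C_c^\infty(U\times\R^{n-3},[0,1])$ with $\chi_0=1$ near $Z\times\{0\}$ and $\chi_1=1$ near the support of $\chi_0$. Then
\[
\big(\chi_1e_1,\ (1-\chi_0)e_0,\ 1-\chi_0\big)
\]
is an embedding of $N$ which equals $(e_1,0,0)$ near $Z\times\{0\}$. For large $k$ the maps $(u_k,0)$ take values in this region. Any nearby map has the form $(u,y)$ with $u$ near $u_k$, and $E_k[(u,y)]\geq E_k[u]\geq E_k[u_k]$. So the maps $(u_k,0)$ are local minimisers into $N$ with the same defect as before. They are null-homotopic because they lie in a ball.
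\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} C.~Bayer and A.~M.~Roberts. Energy identity and no neck property for $\eps$-harmonic and $\alpha$-harmonic maps into homogeneous target manifolds. arXiv:2502.08451.
\bibitem{BG} H.~Brezis and T.~Gallou\"et. Nonlinear Schr\"odinger evolution equations. \emph{Nonlinear Anal.} 4, 1980.
\bibitem{CT} J.~Chen and G.~Tian. Compactification of moduli space of harmonic mappings. \emph{Comment. Math. Helv.} 74, 1999.
\bibitem{DK} F.~Duzaar and E.~Kuwert. Minimization of conformally invariant energies in homotopy classes. \emph{Calc. Var. Partial Differential Equations} 6, 1998.
\bibitem{H} F.~H\'elein. Regularity of weakly harmonic maps from a surface into a manifold with symmetries. \emph{Manuscripta Math.} 70, 1991.
\bibitem{L1} T.~Lamm. Fourth order approximation of harmonic maps from surfaces. \emph{Calc. Var. Partial Differential Equations} 27, 2006.
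\bibitem{L2} T.~Lamm. Energy identity for approximations of harmonic maps from surfaces. \emph{Trans. Amer. Math. Soc.} 362, 2010.
\bibitem{LZ} J.~Li and X.~Zhu. Energy identity and necklessness for a sequence of Sacks--Uhlenbeck maps to a sphere. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36, 2019.
\bibitem{LLW} Y.~Li, L.~Liu and Y.~Wang. Blowup behavior of harmonic maps with finite index. arXiv:1512.05970.
\bibitem{LQ} Y.~Li and W.~Qi. Three-circle inequalities for almost harmonic functions on cylinders. arXiv:2610.23648.
\bibitem{LW1} Y.~Li and Y.~Wang. A weak energy identity and the length of necks for a Sacks--Uhlenbeck $\alpha$-harmonic map sequence. arXiv:0804.4404.
\bibitem{LW2} Y.~Li and Y.~Wang. A counterexample to the energy identity for sequences of $\alpha$-harmonic maps. \emph{Pacific J. Math.} 274, 2015.
\bibitem{P} T.~H.~Parker. Bubble tree convergence for harmonic maps. \emph{J. Differential Geom.} 44, 1996.
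\bibitem{R} A.~M.~Roberts. The generalised energy identity and length of necks for $\eps$-harmonic maps. arXiv:2602.10914.
\bibitem{SU} J.~Sacks and K.~Uhlenbeck. The existence of minimal immersions of 2-spheres. \emph{Ann. of Math.} 113, 1981.
\bibitem{SY} R.~Schoen and S.-T.~Yau. On univalent harmonic maps between surfaces. \emph{Invent. Math.} 44, 1978.
\bibitem{T} P.~Topping. Repulsion and quantization in almost-harmonic maps, and asymptotics of the harmonic map flow. \emph{Ann. of Math.} 159, 2004.
\bibitem{WWZ} W.~Wang, D.~Wei and Z.~Zhang. Energy identity for approximate harmonic maps from surface to general targets. arXiv:1603.00990.
\end{thebibliography}

\end{document}
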